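\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title{The genus of a singular prime Fano threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{nasi}[thm]{}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
Let $X$ be a normal Gorenstein Fano threefold over an algebraically closed field of any characteristic, whose divisor class group is generated by $K_X$. We prove that its genus satisfies $g\leq 12$ and $g\neq 11$ if $|-K_X|$ is very ample and $X$ is not a cone. The singularities need not be isolated, complete intersections, or canonical. If they are canonical, then the bound holds with no assumption on $|-K_X|$.
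\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tanaka proved in \cite[Theorem 1.1]{TanII} that a smooth Fano threefold $X$ in positive characteristic, with $\Pic X=\Z K_X$ and $|-K_X|$ very ample, has genus $g\leq 12$, $g\neq 11$. The aim of this article is to remove the smoothness assumption from this bound. For a singular variety we read the condition $\Pic X=\Z K_X$ as a condition on Weil divisors. Cones over K3 surfaces of Picard number one satisfy it and can have any genus. We show that cones are the only exceptions.

\begin{thm}[Section \ref{s-main}]\label{t-main}
Let $k$ be an algebraically closed field of any characteristic. Let $X$ be a normal Gorenstein projective threefold over $k$ such that $-K_X$ is ample and generates $\Cl X$. Write $(-K_X)^3=2g-2$. Assume one of the following.
\begin{enumerate}
\item[(a)] $|-K_X|$ is very ample and the anti-canonical image of $X$ is not a cone.
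\item[(b)] $X$ has canonical singularities.
\end{enumerate}
Then $g\leq 12$ and $g\neq 11$.
\end{thm}

We deduce this from a statement in projective geometry which does not involve the class group. Call a normal threefold $X\subset\P^N$ \emph{indecomposable} if it has a non-empty open subset on which every hyperplane section is integral or empty.

\begin{thm}[Proposition \ref{p-lines}, Theorem \ref{t-11}, Theorem \ref{t-large}]\label{t-proj}
Let $X\subset\P^{g+1}$ be an indecomposable normal threefold over $k$ whose general curve section is a canonical curve of genus $g$. Assume that $X$ is not a cone. If $k$ has characteristic two, assume also that $X$ is not covered by lines. Then $g\leq 12$ and $g\neq 11$.
\end{thm}

\begin{rem}[Earlier work]
For smooth threefolds in characteristic zero, the bound is due to Iskovskikh and Shokurov (see \cite{IP99}). Other proofs are in \cite{Tak89} and \cite{CLM93}. It extends to terminal Gorenstein singularities by Namikawa's smoothing theorem \cite{Nam97}. Still in characteristic zero, Mukai \cite[Theorem 6.5, Proposition 7.8]{Muk02} proposed an extension to indecomposable threefolds with canonical singularities; see the introduction of \cite{BKM25} for the status of his statements. Our notion of indecomposability is modelled on his (Remark \ref{r-Mukai}).

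In positive characteristic, smooth prime Fano threefolds were studied in \cite{SB97}, \cite{TanI} and \cite{TanII}. They are now known to lift to the Witt vectors \cite{KaT25} and, for $g\geq 7$, to be linear sections of Mukai varieties \cite{Tan26}, \cite{KnT26}. On the singular side, Sato and Takagi \cite[Theorem 4.4]{ST19} proved that globally $F$-split Fano threefolds with isolated complete intersection singularities are unobstructed. None of these results is used below.
\end{rem}

\begin{rem}[Scope]\
\begin{enumerate}
\item In Theorem \ref{t-main}, $\Cl X$ cannot be replaced by $\Pic X$. A general quartic in $\P(1,1,1,1,3)$ has one singular point, of type $\frac13(1,1,1)$. It satisfies (a), (b) and $\Pic X=\Z K_X$, and it has $g=19$.
\item We do not know whether the extra assumption in characteristic two is needed in Theorem \ref{t-proj}. It only serves to exclude fibrations by double lines (Proposition \ref{p-lines}), and it does not appear in Theorem \ref{t-main}.
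\item We do not treat part (3) of \cite[Theorem 1.1]{TanII}, on Fano blowups, for singular $X$.
\end{enumerate}
\end{rem}

\subsection{Description of the proof}

As in \cite{Tak89} and \cite{TanII}, we blow up a general point $x$. Flops and extremal contractions are not available for our singularities. We work instead with the spaces $V_b$ of linear forms vanishing to order at least $b$ at $x$.

\medskip

\textbf{Induction on $g$}: The projection given by $V_2$ lowers the genus by four and preserves indecomposability. This leaves the cases $g=11,13,14,16$.

\medskip

\textbf{The cases $g=13,14,16$}: A hyperplane section has only one component through $x$. Together with adjunction, this controls $V_3$ and $V_4$. We then count quadrics according to their order at $x$. The image of the projection given by $V_3$ turns out to lie on so many quadrics that each case leads to a contradiction.

\medskip

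\textbf{The case $g=11$}: Here $\dim V_3=3$. Linear syzygies of $V_3$ define a map to $\Gr(2,6)$, following the vector bundle method of Lazarsfeld and Mukai \cite{Laz86}, \cite{Muk02}. The image is a threefold inside a linear section of codimension six. This forces the dual Pfaffian cubic to contain a $\P^3$ of forms of constant rank four, and no such space exists.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The ground field $k$ is algebraically closed of characteristic $p\geq 0$. Varieties are integral. Gorenstein includes Cohen--Macaulay.
\item A \emph{cone} is a variety which is a union of lines through one point.
\item For spaces of sections $V'$ and $V''$, we write $V'V''$ for the span of the products, and $V'^2:=V'V'$.
\item A \emph{quadric of rank at most four} is a nonzero quadratic form $ab-cd$, where $a,b,c,d$ are linear forms. In $m\geq 3$ variables these, together with $0$, form a closed cone of dimension $4m-6$.
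\item A torsion-free sheaf $\mathcal G$ of rank one on an integral projective curve has degree $\chi(\mathcal G)-\chi(\MO)$.
\item \emph{Hopf's lemma} is the following statement. If a bilinear map $V'\times V''\to V'''$ of nonzero finite-dimensional $k$-vector spaces has no zero divisors, then $\dim V'''\geq\dim V'+\dim V''-1$.
\end{enumerate}

We use Bertini's theorems in the form valid in all characteristics \cite[Th\'eor\`eme 6.3]{Jou83}. For a morphism from a variety to $\P^N$, the preimage of a general hyperplane is irreducible if the image has dimension at least two. It is smooth at the points where the variety is smooth and the morphism is unramified.

\subsection{Quadrics and canonical curves}

The next lemma goes back to Castelnuovo.

\begin{lem}\label{l-Cast}
Let $W\subset\P^{n-1}$ be a nondegenerate variety of dimension $m$, with Hilbert function $h_W$. Then
\[
h_W(2)\geq n+(n-1)+\cdots+(n-m).
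\]
If equality holds, then $W$ has minimal degree $n-m$. A variety of minimal degree at least three lies on a quadric of rank at most four.
\end{lem}

\begin{proof}
A general hyperplane section $W'$ is reduced and spans the hyperplane, and $h_W(2)\geq n+h_{W'}(2)$. After $m$ steps we reach a set $\Gamma$ of $\deg W$ points with $h_\Gamma(1)=n-m$. The function $h_\Gamma$ increases strictly until it equals $\deg W$. This proves the first two assertions. A variety of minimal degree at least three is a rational normal scroll, the Veronese surface, or a cone over one of these \cite{EH87}. Its ideal is generated by $2\times 2$ minors of a matrix of linear forms.
\end{proof}

\begin{nasi}\label{n-curves}
Let $C$ be an integral projective Gorenstein curve of arithmetic genus at least two. We recall the theorems of Rosenlicht and Noether, which hold in any characteristic \cite{KM09}. The sheaf $\omega_C$ is globally generated. Either the canonical map has degree two onto a rational normal curve, or it is an embedding and the canonical ring is generated in degree one. In the second case the image is called a \emph{canonical curve}.

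Let $X\subset\P^{g+1}$ be a threefold whose general curve section is a canonical curve of genus $g$. Such a curve is arithmetically Gorenstein, so the homogeneous coordinate ring $R$ of $X$ is Gorenstein. Moreover,
\[
\omega_X\simeq\MO_X(-1),\qquad R_m=H^0(X,\MO_X(m)),\qquad \dim R_1=g+2,\qquad \dim R_2=5g.
\]
\end{nasi}

\subsection{Indecomposable linear systems}

\begin{dfn}\label{d-indec}
Let $X$ be a normal projective threefold and $H$ a Cartier divisor on it. The pair $(X,H)$ is \emph{indecomposable} if there is a non-empty smooth open subset $U\subset X$ such that each member of $|H|$ has at most one component meeting $U$, counted with multiplicity.
\end{dfn}

If $H$ is ample and generates $\Cl X$, then every member of $|H|$ is a prime divisor, so $(X,H)$ is indecomposable.

\begin{rem}\label{r-Mukai}
Mukai's condition is that $H$ is not a sum of two movable Weil divisors. If $H$ is ample and $\Cl X$ is finitely generated, then his condition implies ours. Indeed, algebraic and linear equivalence then agree. So only finitely many components of members of $|H|$ are not movable, and we may remove them from the smooth locus to get $U$.
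\end{rem}

\begin{lem}\label{l-indec}
Let $(X,H)$ and $U$ be as in Definition \ref{d-indec}, and set $V:=H^0(X,H)$.
\begin{enumerate}
\item If a prime divisor $D$ meets $U$, then the elements of $V$ vanishing on $D$ form a space of dimension at most one.
\item No quadric of rank at most four in $\Sym^2V$ vanishes on $X$.
\item If $V'\subset V$ has dimension $m\geq 3$, then $\dim V'^2\geq 4m-6$.
\end{enumerate}
\end{lem}

\begin{proof}
A general member of a pencil with fixed component $D$ has a second component meeting $U$. This proves (1).

Suppose that a nonzero quadric $ab-cd$ vanishes on $X$. It is irreducible, so $c/a$ and $d/a$ are non-constant rational functions. For $\lambda,\mu\in k$, the section
\[
a\,(c/a-\lambda)(d/a-\mu)=b-\mu c-\lambda d+\lambda\mu a
\]
belongs to $V$. For general $\lambda$ and $\mu$, both factors in parentheses have zeros on $U\setminus\{a=0\}$. This is a contradiction, so (2) holds.

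By (2), the kernel of $\Sym^2V'\to V'^2$ meets a closed cone of dimension $4m-6$ only at the origin. This proves (3).
\end{proof}

\begin{nota}\label{n-X}
Let $X\subset\P^{g+1}$ be a normal threefold whose general curve section is a canonical curve of genus $g\geq 11$. Let $H$ be the hyperplane class, $R$ the coordinate ring, and $V:=R_1$. Assume that $(X,H)$ is indecomposable, and fix $U$ as in Definition \ref{d-indec}.
\end{nota}

\section{Threefolds covered by lines}

The projections used later require that no line passes through a general point. In this section we deal with the opposite case.

\begin{prop}\label{p-lines}
In the setting of Notation \ref{n-X}, assume that $X$ is covered by lines and is not a cone. Then $p=2$, and a non-empty open subset of $X$ has a proper morphism onto a surface whose fibres are supported on lines. In particular, $\Cl X\neq\Z H$.
\end{prop}

\begin{proof}
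Choose a covering family of lines parametrised by a projective surface $B$ in the Grassmannian. Let $f\colon\mathcal U\to X$ be the evaluation map, which is generically finite. Let $\ell$ be a general member of the family. It meets $U$.

\setcounter{step}{0}
\begin{step}
The fibres of $f$ are connected.
\end{step}

Let $\mathcal N$ be the quotient of $I_\ell/I_\ell^2$ by its torsion, where $I_\ell\subset\MO_X$ is the ideal of $\ell$. It has rank two, and $\Omega_X|_\ell$ modulo torsion is an extension of $\omega_\ell$ by $\mathcal N$. The natural map $\bigwedge^3\Omega_X\to\omega_X$ gives $\deg\mathcal N-2\leq -1$. As $\mathcal N(1)$ is globally generated, we get $h^0(\mathcal N(1))\leq 5$. Hence the linear forms which vanish to order two at all points of $\ell\cap U$ form a space $V'$ with
\[
\dim V'\geq (g+2)-2-5\geq 2.
\]
Every line on $X$ which meets $\ell\cap U$ lies in the base locus of $V'$. If a general point of $X$ were on two lines of the family, then such lines would sweep out a divisor meeting $U$. This contradicts Lemma \ref{l-indec}(1). So $f$ is generically injective. Since $X$ is normal, all fibres of $f$ are connected.

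\begin{step}
The fibre of $f$ over each point of $\ell$ is finite.
\end{step}

Suppose that $f^{-1}(y)$ is infinite for some $y\in\ell$. By connectedness, $\ell$ moves in a one-dimensional family of lines through $y$. These sweep out a prime divisor which meets $U$ and lies in the embedded tangent space $T_yX$. By Lemma \ref{l-indec}(1), $T_yX$ has codimension at most one in $\P^{g+1}$. As $X$ is not a cone, another general line gives a second point $y'\neq y$ with this property.

The quadrics containing $X$ form a space of dimension $\binom{g+3}{2}-5g=\binom{g-2}{2}$. Being singular at $y$ and $y'$ imposes at most two conditions on them. A quadric singular at both points lies in $\Sym^2V''$, where $V''$ is the $g$-dimensional space of linear forms vanishing at $y$ and $y'$. Therefore
\[
\dim V''^2\leq\binom{g+1}{2}-\binom{g-2}{2}+2=3g-1<4g-6,
\]
contrary to Lemma \ref{l-indec}(3).

\begin{step}
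The assertions of the proposition hold.
\end{step}

By Steps 1 and 2, over a non-empty open subset $B^\circ\subset B$ the family maps onto an open subset $X^\circ\subset X$ by a finite universal homeomorphism. Since $X$ is normal, we get a proper morphism $\tau$ from $X^\circ$ to $B^\circ$, or to a Frobenius twist of $B^\circ$, with fibres supported on lines.

The generic fibre $\Gamma$ of $\tau$ is a regular proper curve with $\omega_\Gamma^{-1}\simeq\MO_\Gamma(H)$. So $H$ has degree two on $\Gamma$ over the field $H^0(\Gamma,\MO_\Gamma)$. Over an algebraic closure of this field, $\Gamma$ is a line whose multiplicity is $1$ if $p=0$ and a power of $p$ otherwise. Thus $p=2$. Finally, the closure of the preimage of a curve under $\tau$ is an effective divisor disjoint from a general line. It is not a multiple of $H$.
\end{proof}

\section{Projections from a general point}

In this section we set up the induction on $g$ and study the hyperplane sections with a multiple point.

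\begin{nota}\label{n-x}
In the setting of Notation \ref{n-X}, assume that $X$ is not covered by lines. Fix a general point $x\in U$.
\begin{itemize}
\item $V_b\subset V$ and $R_{2,b}\subset R_2$ consist of the sections of order at least $b$ at $x$.
\item $E\simeq\P^2$ is the exceptional divisor of the blowup at $x$, and $P_b:=H^0(E,\MO_{\P^2}(b))$.
\item A section $t$ of order $b$ has a leading form $\bar t\in P_b$.
\item $\Phi\subset P_3$ is the image of $V_3$. Thus $\Phi\simeq V_3/V_4$.
\end{itemize}
\end{nota}

\subsection{Projection from the tangent space}

\begin{lem}\label{l-free}
In the setting of Notation \ref{n-x}, the system $|H-2E|$ on the blowup at $x$ has no base points.
\end{lem}

\begin{proof}
Let $X'$ be an irreducible component, containing $X$, of the intersection of all quadrics through $X$. Then $h_{X'}(2)=5g$. If $\dim X'\geq 4$, then Lemma \ref{l-Cast} shows that $X'$ is a fourfold of minimal degree $g-2$. This contradicts Lemma \ref{l-indec}(2). So the intersection of these quadrics agrees set-theoretically with $X$ near $x$. In particular, it contains no line through $x$.

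Take affine coordinates centred at $x$, and write a quadric through $X$ as $q_1+q_2$ with $q_i$ homogeneous of degree $i$. Then $q_1\in V_2$, and its class in $P_2$ is $-q_2|_{T_xX}$. A base point outside $E$ is a point $y\neq x$ of $X\cap T_xX$. Then every such quadric vanishes on the line $\overline{xy}$. A base point on $E$ is a tangent direction on which every $q_2$ vanishes. Then every such quadric vanishes on the corresponding tangent line. Both cases are impossible.
\end{proof}

We shall need to blow up two points once, so we allow several points in the next lemmas.

\begin{nota}\label{n-Y}
In the setting of Notation \ref{n-X}, let $Y\to X$ be the blowup at distinct points $x_1,\dots,x_j\in U$, with exceptional divisors $E_i$. Set
\[
A:=-K_Y=H-2\textstyle\sum_i E_i,\qquad g':=g-4j.
\]
Assume that $g'\geq 6$ and that $|A|$ has no base points. Let $\varphi\colon Y\to Z$ be the morphism onto the image defined by $|A|$.
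\end{nota}

\begin{lem}\label{l-Z}
In the setting of Notation \ref{n-Y}, the following hold.
\begin{enumerate}
\item $\varphi$ is birational, and it is an isomorphism over the complement of a closed subset of $Z$ of dimension at most one.
\item $Z\subset\P^{g'+1}$ is an indecomposable normal threefold whose general curve section is a canonical curve of genus $g'$.
\item $\varphi$ contracts no prime divisor which is the proper transform of a divisor through $x_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $A^3=2g'-2$ and $h^0(A)\geq g'+2$. So $Z$ is a threefold of degree at least $g'-1$. If $\deg\varphi\geq 2$, then $Z$ has minimal degree, contrary to Lemmas \ref{l-Cast} and \ref{l-indec}(2). Hence $\varphi$ is birational.

The intersection $C$ of two general members of $|A|$ is irreducible, generically reduced and Gorenstein, hence integral. It has $\omega_C\simeq\MO_C(A)$ and arithmetic genus $g'$. The curve section $\varphi(C)$ of $Z$ spans a linear subspace of codimension two. Thus $h^0(A)=g'+2$, and $\varphi|_C$ is the canonical map. It is birational, so it is an embedding by (\ref{n-curves}).

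Now $C$ is the scheme-theoretic preimage of a linear subspace. So the fibres of $\varphi$ over $\varphi(C)$ are reduced points, and $\varphi$ is an isomorphism over a neighbourhood of $\varphi(C)$. Since $\varphi(C)$ meets every divisor on $Z$, we get (1).

By (1) and (\ref{n-curves}), $Z$ is regular in codimension one and Gorenstein, hence normal. It is indecomposable because $\varphi$ is birational and $H^0(A)\subset V$. This proves (2).

Let $D$ be a proper transform as in (3), and suppose that $\dim\varphi(D)\leq 1$. The curve $D\cap E_1$ is not contracted, so $\varphi(D)\subset\varphi(E_1)$. The sections of $A$ vanishing on $E_1$ therefore vanish on $D$. They form a space of dimension at least $g'+2-6\geq 2$, contrary to Lemma \ref{l-indec}(1).
\end{proof}

\begin{prop}\label{p-induction}
In the setting of Notation \ref{n-x}, assume that $g\geq 15$. Then the image $Z$ of $|H-2E|$ satisfies the assumptions of Notation \ref{n-x}, with genus $g-4$.
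\end{prop}

\begin{proof}
By Lemmas \ref{l-free} and \ref{l-Z}, we only have to show that $Z$ is not covered by lines. Suppose that it is. Then the blowup $Y$ is covered by a two-dimensional family of integral curves with $A$-degree one. Let $\ell$ be a general member. It meets $E$, because $X$ is not covered by lines.

Choose a line $\gamma\subset E$ through a point of $\ell\cap E$. Since $\gamma$ is locally defined by two equations in $Y$, the curve $\ell$ moves in a one-dimensional subfamily whose members meet $\gamma$. They sweep out a prime divisor $D\supset\ell$, whose image in $X$ meets $U$.

A section of $A$ vanishing to order two along $\gamma$ vanishes on $D$. We have $A\cdot\gamma=2$ and $N_{\gamma/Y}\simeq\MO(1)\oplus\MO(-1)$. So these sections form a space of dimension at least $(g-2)-3-6\geq 2$. This contradicts Lemma \ref{l-indec}(1).
\end{proof}

\subsection{Hyperplane sections with multiple points}

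\begin{lem}\label{l-genus}
In the setting of Notation \ref{n-Y}, let $t\in V$ be a nonzero section with order $b_i\geq 1$ at $x_i$. Let $T\in|H-\sum b_iE_i|$ be its divisor on $Y$. Let $S$ be the divisor of a general $s\in H^0(A)$, and set $C:=S\cap T$.
\begin{enumerate}
\item Exactly one irreducible component $\Lambda$ of $C$ meets $\bigcup E_i$, and $C=\Lambda$ as schemes near $\bigcup E_i$.
\item $0\leq p_a(\Lambda)\leq g-\sum b_i^2$. If the second inequality is an equality, then $C=\Lambda$ and $T$ is a prime divisor.
\item Assume that $j=1$, that $b_1\geq 3$, and that $t$ is a general element of a subspace $V'\subset V$. Then restriction gives an injection $V'/kt\hookrightarrow H^0(\Lambda,\omega_\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
By indecomposability, $T=T_0+F$, where $T_0$ is a prime divisor and $F$ is supported over $X\setminus U$. By Lemma \ref{l-Z}, $\varphi$ is a local isomorphism at the generic point of $T_0$. Bertini's theorems show that $S\cap T_0$ is irreducible and generically reduced. Let $\Lambda$ be this curve with its reduced structure. The curve $C$ is Cohen--Macaulay and $F$ is disjoint from the $E_i$, so (1) holds.

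By adjunction, $\omega_C\simeq\MO_C(H-\sum b_iE_i)$, and
\[
\deg\omega_C=\Bigl(H-\sum b_iE_i\Bigr)^2\cdot A=2g-2-2\sum b_i^2.
\]
The sheaf $\omega_\Lambda=\mathcal Hom(\MO_\Lambda,\omega_C)$ consists of the local sections of $\omega_C$ which are zero at the generic points of the other components. It injects into $\omega_C|_\Lambda$. On each of the other components, $\omega_C$ agrees with $H$ and has positive degree. Hence $2p_a(\Lambda)-2\leq\deg\omega_C$, with equality only if there are no other components. As $A$ is ample on $F$, equality also forces $F=0$. This proves (2).

For (3), note that only finitely many prime divisors lie outside $U$. Since $t$ is general, every $t'\in V'$ has order at least $b_1$ at $x_1$ and vanishes on the divisor $F$. The generic points of $S\cap F$ are smooth points of $Y$ outside $T_0$, so $t'/t$ is regular there. Thus $t'$ gives a section of $\omega_\Lambda$. If this section is zero, then $t'$ vanishes on the Cohen--Macaulay curve $\{s=t=0\}\subset X$. Since $R$ is Cohen--Macaulay, we get $t'\in\langle s,t\rangle$. The section $s$ has order two, so $t'\in kt$.
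\end{proof}

\subsection{The cubic forms}

\begin{prop}\label{p-cubics}
In the setting of Notation \ref{n-x}, the following hold.
\begin{enumerate}
\item $\dim V_3=g-8$, and $V_b/V_{b+1}=P_b$ for $b\leq 2$.
\item The system $V_3$ has no fixed component on $X$, and $\Phi$ has only finitely many base points on $E$.
\item $V_4=0$ if $g\leq 15$, and $\dim V_4\leq 1$ if $g=16$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{l-genus} to a general $t\in V_3$, of order $b\geq 3$. Since $V_3$ has codimension at most $10$ in $V$, we obtain
\[
g-9\leq\dim V_3-1\leq p_a(\Lambda)\leq g-b^2.
\]
So $b=3$ and equality holds throughout. This gives (1). It also shows that $T$ is prime, that $C=\Lambda$, and that $V_3/kt=H^0(\omega_C)$. As $\omega_C$ is globally generated, $|H-3E|$ has no base point on $S$. Hence $\Phi$ has no base point on the conic $S\cap E$, and (2) follows.

If $V_4\neq 0$, then Lemma \ref{l-genus} for a general $t\in V_4$ gives $\dim V_4-1\leq g-16$. This proves (3).
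\end{proof}

\begin{nasi}\label{n-P1}
We recall an elementary fact. Let $L\subset H^0(\P^1,\MO(d))$ be a subspace of dimension $m\geq 2$ without base points. The kernel of $L\otimes\MO\to\MO(d)$ is a sum of $m-1$ line bundles of negative degree, with total degree $-d$. Consequently,
\[
L\cdot H^0(\MO(e))=H^0(\MO(d+e))\qquad\text{if } e\geq d-m+1.
\]
\end{nasi}

\begin{prop}\label{p-count}
In the setting of Notation \ref{n-x}, set $r:=\dim\Phi$.
\begin{enumerate}
\item If $g\leq 15$, then $r=g-8$ and
\[
R_{2,6}=V_3^2,\qquad \dim V_3^2=4r-6,\qquad \dim P_1\Phi\leq r+5.
\]
\item If $g=16$, then $\dim V_3^2\leq 27$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $r\geq 3$. A general conic $\delta\subset E$ avoids the base points of $\Phi$ and passes through three general points. So $\Phi|_\delta\subset H^0(\P^1,\MO(6))$ has no base points and has dimension at least three. By (\ref{n-P1}), $(P_2\Phi)|_\delta$ has dimension $11$. The kernel of the restriction contains $\delta\cdot\Phi$, and thus
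\[
\dim P_2\Phi\geq r+11.
\]
By Proposition \ref{p-cubics}(1), $R_{2,b}/R_{2,b+1}=P_b$ for $b\leq 4$, and $R_{2,5}/R_{2,6}\supset P_2\Phi$. Therefore
\begin{equation}\label{e-count}
\dim V_3^2\leq\dim R_{2,6}\leq 5g-35-\dim P_2\Phi\leq 5g-46-r.
\end{equation}
If $g=16$, then $r\geq 7$, and we get (2).

If $g\leq 15$, then $r=g-8$ and the last term of \eqref{e-count} is $4r-6$. By Lemma \ref{l-indec}(3), equality holds throughout \eqref{e-count}. Finally, the restriction of $P_2\Phi$ to a general line has dimension $6$ by (\ref{n-P1}). Hence $\dim P_1\Phi+6\leq\dim P_2\Phi=r+11$.
\end{proof}

\section{Non-existence of the case $g=11$}

We first prove two facts about alternating forms. The first belongs to the theory of matrices of constant rank (cf.\ \cite{MMe05}); we include a proof which works in every characteristic.

\begin{lem}\label{l-rank4}
There is no four-dimensional space of alternating forms on $k^6$ whose nonzero elements all have rank four.
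\end{lem}

\begin{proof}
Such a space gives an exact sequence
\[
0\to\mathcal K(-1)\to\MO(-1)^{\oplus 6}\to\MO^{\oplus 6}\to\mathcal K^*\to 0
\]
on $\P^3$, where $\mathcal K$ is a vector bundle of rank two. Thus $c(\mathcal K(-1))=c(\mathcal K^*)(1-h)^6$, where $h$ is the hyperplane class. In degree one this gives $c_1(\mathcal K^*)=2$. In degree three it gives $0=-20+30-6c_2(\mathcal K^*)$, which has no integral solution.
\end{proof}

\begin{lem}\label{l-Pf}
Let $\mathcal S$ be a six-dimensional vector space. Let $\Theta\subset\bigwedge^2\mathcal S$ be a six-dimensional subspace with no nonzero decomposable vector. Then the linear section of $\Gr(2,\mathcal S^*)$ defined by $\Theta$ contains no threefold.
\end{lem}

\begin{proof}
Suppose that it contains a threefold $Z$. Regard $\Theta$ as a space of alternating forms on $\mathcal S^*$, and let $\Pi\subset\mathcal S^*$ be a smooth point of $Z$. The differentials of the six equations lie in the eight-dimensional cotangent space of the Grassmannian and annihilate $T_\Pi Z$. So they are linearly dependent. This means that some nonzero $\omega\in\Theta$ has $\Pi\subset\ker\omega$. By assumption, $\omega$ has rank four and $\ker\omega=\Pi$.

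Up to a scalar, the differential of the Pfaffian at $\omega$ is $\omega'\mapsto\omega'|_\Pi$, and this vanishes on $\Theta$. As $\omega$ determines $\Pi$, the Pfaffian cubic in $\P(\Theta)=\P^5$ is zero or is singular along a variety $\Sigma$ of dimension at least three.

If the cubic is zero or reducible, then it vanishes on a hyperplane. If it is irreducible, then $\dim\Sigma=3$. In that case a general plane section is an integral cubic curve, which has at most one singular point, so $\Sigma$ is linear. In all cases the Pfaffian vanishes on some $\P^3\subset\P(\Theta)$. This contradicts Lemma \ref{l-rank4}.
\end{proof}

\begin{thm}\label{t-11}
In the setting of Notation \ref{n-x}, we have $g\neq 11$.
\end{thm}

\begin{proof}
Suppose that $g=11$. Then $\dim V_2=9$ and $\dim V_3=3$. Let $t=(t_1,t_2,t_3)$ be a basis of $V_3$. By Proposition \ref{p-count}, $\dim P_1\Phi\leq 8$. So there is a nonzero triple $u\in P_1^{\oplus 3}$ with $\sum u_i\bar t_i=0$. Define
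\[
\mathcal S:=\Bigl\{a\in V_2^{\oplus 3}\ \Big|\ \sum a_it_i=0,\text{ and the class of $a$ in $P_2^{\oplus 3}$ lies in }P_1\cdot u\Bigr\}.
\]

\setcounter{step}{0}
\begin{step}
$\dim\mathcal S=6$.
\end{step}

Consider the map $\mathcal S\to P_1\cdot u$. Since $\dim V_3^2=6$, its kernel is the three-dimensional space $\mathcal S_0$ spanned by the Koszul syzygies of $t$. Given $l\in P_1$, choose $a_i\in V_2$ with class $lu_i$. Then $\sum a_it_i\in R_{2,6}=V_3^2$. After adding elements of $V_3$ to the $a_i$, this sum is zero. So the map is surjective.

\begin{step}
There is a linear map $\lambda\colon\bigwedge^2\mathcal S\to V_2$ such that the cross product of $a,b\in\mathcal S$ is $a\times b=\lambda(a\wedge b)\,t$.
\end{step}

Over the function field, $a$ and $b$ lie in the plane orthogonal to $t$. So $a\times b$ is the product of $t$ and a rational section of $H$. This section is regular away from the base locus of $V_3$, which has codimension at least two by Proposition \ref{p-cubics}(2). Hence it belongs to $V$. The classes of $a$ and $b$ in $P_2^{\oplus 3}$ are multiples of $u$, so $a\times b$ has order at least five at $x$. Thus the section lies in $V_2$.

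\begin{step}
$\Theta:=\ker\lambda$ has no nonzero decomposable vector.
\end{step}

Suppose that $0\neq a\wedge a'\in\Theta$. Then $a'=fa$ for a non-constant rational function $f$. Two linearly independent elements of $\mathcal S_0$ have nonzero cross product, so they cannot both be rational multiples of $a$. Hence $\lambda(a\wedge\mathcal S_0)$ contains two linearly independent sections $v,w$. We have $fv,fw\in\lambda(a'\wedge\mathcal S_0)\subset V$. The quadric $v\cdot(fw)-w\cdot(fv)$ contradicts Lemma \ref{l-indec}(2).

\medskip

By Step 3, $\lambda$ induces a finite morphism from the eight-dimensional variety $\Gr(2,\mathcal S)$ to $\P(V_2)=\P^8$. Hence $\lambda$ is surjective and $\dim\Theta=6$. Evaluating syzygies at a general point of $X$ gives a two-dimensional quotient of $\mathcal S$. The resulting map $X\dashrightarrow\Gr(2,\mathcal S^*)$ has Pl\"ucker coordinates $\lambda$. So its image is the threefold $Z$ of Lemma \ref{l-Z}, and it lies in the linear section defined by $\Theta$. This contradicts Lemma \ref{l-Pf}.
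\end{proof}

\section{Non-existence of the case $g\geq 13$}

We exclude three values of $g$ directly, and then apply Proposition \ref{p-induction}.

\begin{lem}\label{l-13}
In the setting of Notation \ref{n-x}, we have $g\neq 13$.
\end{lem}

\begin{proof}
Suppose that $g=13$, so that $\dim V_3=\dim\Phi=5$.

\setcounter{step}{0}
\begin{step}
There is a nonzero $q\in P_2$ with $qP_1\subset\Phi$.
\end{step}

Let $u\in P_1$ be general. The restriction of $\Phi$ to the line $\{u=0\}$ has dimension at least three. Otherwise the image of $E\dashrightarrow\P^4$ would contain the line through two of its general points, and would be a proper linear subspace. By (\ref{n-P1}), $P_1\Phi$ restricts onto all quartics on this line. In other words, multiplication by $u$ gives a surjection
\[
P_3/\Phi\to P_4/P_1\Phi.
\]
The source has dimension $5$, and the target has dimension at least $5$ by Proposition \ref{p-count}. So the map is bijective. As $\dim P_2=6$, there is a nonzero $q\in P_2$ with $uq\in\Phi$. For any $v\in P_1$ we have $u(vq)\in P_1\Phi$, and hence $vq\in\Phi$.

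\medskip

Let $V'\subset V_3$ be the three-dimensional preimage of $qP_1$. Take $t\in V'$ general, and then take $s$, $C$ and $\Lambda$ as in Lemma \ref{l-genus}. The scheme $\Xi:=\{\bar s=q=0\}\subset E$ has length four and lies on $\Lambda$. The two-dimensional space $V'/kt\subset H^0(\omega_\Lambda)$ vanishes on it.

\begin{step}
$C=\Lambda$ and $p_a(C)=4$.
\end{step}

The sheaf $I_\Xi\,\omega_\Lambda$ has two independent sections, so its degree $2p_a(\Lambda)-6$ is positive. Now apply Lemma \ref{l-genus}(2).

\begin{step}
The canonical map of $C$ is an embedding.
\end{step}

An element in the kernel of $V_3^2\to H^0(\omega_C^{\otimes 2})$ can be written as $sa+tb$ with $a,b\in V$, and it has order at least six at $x$. The forms $\bar s$ and $\bar t$ are coprime, of degrees two and three. So if $sa$ has order at most five, then $\bar b=c\bar s$ for some $c\in k$. After replacing $(a,b)$ by $(a+ct,b-cs)$ in that case, we have $a\in V_4=0$ and $b\in V_3$. Thus the kernel is $tV_3$, and the image has dimension $14-5=9$. If the canonical image were a twisted cubic, this dimension would be at most $7$. We conclude by (\ref{n-curves}).

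\medskip

By Riemann--Roch and B\'ezout's theorem, the integral canonical curve $C\subset\P^3$ is the complete intersection of a quadric and a cubic. The line defined by $V'/kt$ contains $\Xi$, so it lies on both surfaces. This is a contradiction.
\end{proof}

\begin{lem}\label{l-14}
In the setting of Notation \ref{n-x}, we have $g\neq 14$.
\end{lem}

\begin{proof}
Suppose that $g=14$. Then $V_3\simeq\Phi$ has dimension $6$, and $\dim V_3^2=18$. Let $W\subset\P^5$ be the image of the map defined by $V_3$. If $\dim W=3$, then $W$ has minimal degree three by Lemma \ref{l-Cast}. This contradicts Lemma \ref{l-indec}(2).

So $\dim W\leq 2$. The image of $E$ lies in $W$ and spans $\P^5$, whereas the image $\gamma$ of a general line of $E$ spans at most a $\P^3$. Hence the image of $E$ is a surface, and it equals $W$. The curves $\gamma$ cover $W$, so the preimage of $\gamma$ contains a prime divisor meeting $U$. At least two independent elements of $V_3$ vanish on this divisor, contrary to Lemma \ref{l-indec}(1).
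\end{proof}

\begin{lem}\label{l-16}
In the setting of Notation \ref{n-x}, we have $g\neq 16$.
\end{lem}

\begin{proof}
Suppose that $g=16$, and take a second general point $y\in X$. By Proposition \ref{p-induction}, Lemma \ref{l-free} applies to $Z$ at the image of $y$. So the pair $x,y$ satisfies the assumptions of Notation \ref{n-Y}. Since $16<3^2+3^2$, Lemma \ref{l-genus}(2) shows that no nonzero element of $V_3$ has order at least three at $y$.

Filter the eight-dimensional space $V_3$ by the order at $y$. Let $G_1$ and $G_2$ be the spaces of linear and quadratic leading forms, of dimensions $a$ and $b$. As $y$ is not a base point, $a+b=7$. Hence $(a,b)$ is $(3,4)$, $(2,5)$ or $(1,6)$.

Now filter $V_3^2$ in the same way. Applying Lemma \ref{l-indec}(3) to the $b$-dimensional space of elements of $V_3$ of order at least two at $y$, we get
\[
\dim V_3^2\geq 1+a+\dim(G_1^2+G_2)+\dim G_1G_2+(4b-6).
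\]
If $a=3$, then $G_1^2$ consists of all quadratic forms, and $G_2$ has codimension two among them. By Macaulay's theorem \cite[Theorem 4.2.10]{BH98}, $G_1G_2$ has codimension at most two among the cubic forms. The right hand side is then at least $1+3+6+8+10=28$.

If $a\leq 2$, then $\dim G_1G_2\geq 6$ by Hopf's lemma. The right hand side is then at least $1+a+b+6+14=28$. Both cases contradict Proposition \ref{p-count}(2).
\end{proof}

\begin{thm}\label{t-large}
In the setting of Notation \ref{n-x}, we have $g\leq 12$.
\end{thm}

\begin{proof}
If $g\geq 13$, then repeated use of Proposition \ref{p-induction} leads to a threefold as in Notation \ref{n-x} of genus $11$, $13$, $14$ or $16$. These are excluded by Theorem \ref{t-11} and Lemmas \ref{l-13}, \ref{l-14} and \ref{l-16}.
\end{proof}

Together with Proposition \ref{p-lines} and Theorem \ref{t-11}, this proves Theorem \ref{t-proj}.

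\section{Anti-canonical systems}\label{s-main}

In this section we deduce Theorem \ref{t-main}.

\begin{nota}\label{n-prime}
Let $X$ be a normal Gorenstein projective threefold such that $H:=-K_X$ is ample and generates $\Cl X$. Set $d:=H^3=2g-2$ and $V:=H^0(X,H)$.
\end{nota}

Serre duality gives $\chi(mH)=-\chi(-(m+1)H)$, and hence
\[
\chi(mH)=\frac{d}{12}m(m+1)(2m+1)+(2m+1)\chi(\MO_X).
\]
Taking $m=1$, we see that $g$ is an integer. The Picard scheme of $X$ has dimension zero, and its dimension is at least $h^1(\MO_X)-h^2(\MO_X)$. Since $h^3(\MO_X)=h^0(-H)=0$, we obtain
\[
\chi(\MO_X)\geq 1.
\]

\subsection{The very ample case}

\begin{proof}[Proof of Theorem \ref{t-main} under (a)]
A general $S\in|H|$ is a normal surface with $\omega_S\simeq\MO_S$. From $2-h^1(\MO_S)=\chi(\MO_S)=2\chi(\MO_X)\geq 2$ we get $H^1(\MO_S)=0$. For $m\geq 1$, the system $|mH|_S|$ has an integral member, so $H^1(S,-mH)=0$ as well.

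Hence $H^1(X,-(m+1)H)\to H^1(X,-mH)$ is surjective for all $m\geq 0$. These groups vanish for $m\gg 0$, so $H^1(\MO_X)=0$. It follows that $V\to H^0(C,\omega_C)$ is surjective for a general curve section $C$. Thus $C$ is a canonical curve of genus $g$.

If $g\geq 11$, then we are in the setting of Notation \ref{n-X}. By Proposition \ref{p-lines}, $X$ is not covered by lines. Theorems \ref{t-11} and \ref{t-large} give $g=12$.
\end{proof}

\subsection{Existence of sections}

The next proof starts from the inseparable covers of Ekedahl and Koll\'ar \cite[Section II.6]{Kol96}. It also uses the theorem of Miyaoka and Mori \cite[Theorem 5]{MM86} in the following form. If $L$ is an ample Cartier divisor on a normal projective threefold $Y$, and $C$ is a curve in the smooth locus with $K_Y\cdot C<0$, then $Y$ contains a rational curve of $L$-degree at most $6(L\cdot C)/(-K_Y\cdot C)$.

\begin{prop}\label{p-sections}
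In the setting of Notation \ref{n-prime}, we have $H^1(X,-mH)=0$ for all $m\geq 2$. In particular, $\dim V\geq g+2$.
\end{prop}

\begin{proof}
The last assertion follows from the first, since $h^2(H)=h^1(-2H)$ and $\chi(H)\geq g+2$. For $p=0$, the vanishing is Mumford's theorem for normal varieties \cite{Mum67}. Assume that $p>0$. Suppose that the assertion fails, and let $m\geq 2$ be maximal with $e:=h^1(-mH)>0$.

By maximality, Frobenius kills $H^1(-mH)$, so
\[
H^1(-mH)\simeq H^0\bigl((F_*\MO_X/\MO_X)(-mH)\bigr).
\]
Each element of this space is locally the class of a $p$-th root of a function. These roots generate an extension of $K(X)$ of degree $p^j$, with $j\geq 1$. Choose $j$ elements which generate the extension, and take the fibre product of the corresponding torsors, each locally of the form $z^p=f$. It is integral and Gorenstein, with anti-canonical divisor $(1+j(p-1)m)H$.

Let $\pi\colon Y\to X$ be its normalisation. Apply the theorem of Miyaoka and Mori to a general complete intersection curve on $Y$. Since the conductor is effective, we get $j(p-1)m\leq 5$. Set $n:=m-1$. Then either $n=1$ and $p^j\leq 4$, or $2\leq n\leq 4$ and $p^j=2$.

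The sheaf $\mathcal Q:=\pi_*\MO_Y/\MO_X$ is torsion-free, and $h^0(\mathcal Q(-mH))=e$. By maximality of $m$, we have $h^2((2n+1)H)=h^1(-2mH)=0$. Hopf's lemma therefore gives
\[
h^0(\mathcal Q(nH))\geq e+\chi((2n+1)H)-1.
\]
An ample Cartier divisor $L$ on a threefold satisfies $h^0(L)\leq L^3+3$ \cite{Fuj90}. Thus $h^0(Y,n\pi^*H)\leq p^jn^3d+3$. Finally, $h^2(nH)=e$ and $h^3(nH)=0$. The cohomology sequence of $\MO_X\to\pi_*\MO_Y\to\mathcal Q$ now yields
\[
0<\chi(nH)\leq h^0(Y,n\pi^*H)-h^0(\mathcal Q(nH))+e\leq p^jn^3d+4-\chi((2n+1)H).
\]
For $n=1,2,3,4$, the number $p^jn^3$ is at most $4,16,54,128$, respectively. On the other hand, $\chi((2n+1)H)-4$ is greater than $7d,27d,70d,142d$, respectively. This is a contradiction.
\end{proof}

\subsection{Canonical singularities}

We now adapt Shokurov's argument on anti-canonical divisors (see \cite{IP99}). As in \cite{TanI}, we use the generic member, because Bertini's theorem may fail for a general one.

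\begin{prop}\label{p-va}
In the setting of Notation \ref{n-prime}, assume that $X$ has canonical singularities and that $g\geq 11$. Then $|H|$ is very ample.
\end{prop}

\begin{proof}
All members of $|H|$ are prime divisors. So the image $W$ of the map defined by $V$ has dimension at least two. By Lemmas \ref{l-Cast} and \ref{l-indec}(2), it does not have minimal degree.

Take a resolution $X'\to X$ \cite{CP08} on which $H=M+F$, where $|M|$ is free and $F$ is the fixed part. We have $M^3\leq H\cdot M^2\leq 2g-2$. By Proposition \ref{p-sections}, one of the following holds.
\begin{enumerate}
\item[(I)] $\dim W=3$, $\deg W\geq g$, and $X'\to W$ is birational.
\item[(II)] $\dim W=2$, $\deg W\geq g+1$, and a general fibre of $X'\to W$ has $H$-degree one.
\end{enumerate}
Let $\kappa$ be the separable closure of the function field of $|H|$. Let $S\subset X_\kappa$ and $S'\subset X'_\kappa$ be the generic members of $|H|$ and $|M|$. The surface $S'$ is integral and regular, and $\omega_S\simeq\MO_S$. We count dimensions over $\kappa$.

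\setcounter{step}{0}
\begin{step}
$S$ is normal, and its minimal resolution $\widetilde S$ has $K_{\widetilde S}\sim 0$.
\end{step}

Let $C\subset S'$ be the divisor of a general section in $V$. It is nef and big, hence numerically connected by the Hodge index theorem. By Ramanujam's lemma, a nonzero function on a numerically connected divisor vanishes on no component. Thus $H^0(\MO_C)$ is a field which embeds in the function field of each component. In both (I) and (II), some component of $C$ is geometrically reduced. So $H^0(\MO_C)=\kappa$.

On the normalisation of $S$, the canonical divisor is the negative of the conductor. Therefore $h^0(K_{S'})\leq 1$ and $H\cdot K_{S'}\leq 0$. Moreover, $h^0(K_{S'})=1$ only if $S$ is normal and $K_{\widetilde S}\sim 0$.

Since $X$ is canonical, $K_{S'}+H\sim(M+K_{X'/X})|_{S'}$ with $K_{X'/X}\geq 0$. We obtain
\[
g+1\leq h^0(K_{S'}+H)\leq h^0(K_{S'})+h^0(\omega_C)
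\]
and
\[
h^0(\omega_C)=1+\tfrac12H\cdot(H+K_{S'})\leq g.
\]
Hence $h^0(K_{S'})=1$, which proves Step 1.

\medskip

On $\widetilde S$, write $H=M_0+F_0$, where $M_0$ and $F_0$ are the moving and fixed parts of the restriction of $V$.

\begin{step}
Case {\rm (II)} does not occur.
\end{step}

In this case $M_0\equiv a\ell$, where $a=\deg W$ and $\ell$ is a nef curve with $H\cdot\ell=1$. From $1=a\ell^2+F_0\cdot\ell$ we get $\ell^2=0$, and some component $\Gamma$ of $F_0$ has $\Gamma\cdot\ell=1$. Then $H^0(\MO_\Gamma)=\kappa$, so $\Gamma^2\geq -2$. The divisor $a\ell+\Gamma$ is nef, and $H-a\ell-\Gamma$ is numerically equivalent to an effective divisor. This gives the contradiction
\[
2g-2=H^2\geq(a\ell+\Gamma)^2\geq 2a-2\geq 2g.
\]

\begin{step}
In case {\rm (I)}, the system $|H|$ is very ample.
\end{step}

A general member of the moving part is geometrically integral. By adjunction, $g+1\leq h^0(M_0)\leq 2+M_0^2/2$. Hence $M_0^2\geq H^2=M_0^2+(H+M_0)\cdot F_0$, and $H\cdot F_0=0$. So the base locus of $|H|$ is finite.

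The intersection $C_0\subset X$ of two general members is therefore an integral Gorenstein curve, with $\omega_{C_0}\simeq\MO_{C_0}(H)$ and $p_a(C_0)=g$. It is birational to a curve section of $W$. Thus $V$ restricts onto $H^0(\omega_{C_0})$, and the canonical map of $C_0$ is birational. By (\ref{n-curves}), the image of $V$ generates the canonical ring of $C_0$. Lifting generators through the two hyperplane sections, we see that $V$ generates $\bigoplus_mH^0(X,mH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main} under (b)]
We may assume that $g\geq 11$. Then $|-K_X|$ is very ample by Proposition \ref{p-va}. If the anti-canonical image were a cone, then its base would have trivial canonical class. The blowup of the vertex would then have discrepancy $-1$, contrary to (b). Hence (a) holds, and this case has been proved.
\end{proof}

\end{document}
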